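\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newenvironment{repthm}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\db}{\bar\partial}
\newcommand{\mb}{\bar\mu}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Riemann-Roch Theorem for $\bar\partial$ on Non-integrable\\ Almost Complex 6-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
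\maketitle

\begin{abstract}
We prove that on a compact almost complex 6-manifold with definite Nijenhuis tensor the operator $\db:\A^{p,1}\to\A^{p,2}$ is Fredholm, although it is not elliptic, and we compute its index. This leads to a metric-free generalisation of the Hodge numbers of a complex threefold which is finite on all such manifolds and satisfies Serre duality and the Hirzebruch-Riemann-Roch formula. It answers the second part of the Kodaira-Spencer problem for a class of structures which is $C^1$-open, is $C^0$-dense among those with $c_1=0$, and contains all strictly nearly K\"ahler structures. We also show that the first part has a positive answer for a generic almost complex structure on a compact 6-manifold whenever $c_1\neq0$ or the Euler characteristic is zero.
\end{abstract}
\tableofcontents

\section{Introduction}

Every almost Hermitian metric on a compact almost complex manifold $(X,J)$ determines an elliptic operator $\Delta_{\db}=\db\db^*+\db^*\db$, and with it the finite numbers
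$$h^{p,q}_{\db}:=\dim\ker\Delta_{\db}|_{\A^{p,q}}.$$
For integrable $J$ these are the dimensions of the Dolbeault groups. They are then independent of the metric and obey the Hirzebruch-Riemann-Roch formula
$$\sum_q(-1)^qh^{p,q}_{\db}=\int_X\ch(\Lambda^{p,0})\Td(X).$$
Problem 20 of Hirzebruch's list \cite{Hir}, due to Kodaira and Spencer, has two parts. The first asks whether $h^{p,q}_{\db}$ remains independent of the metric when $J$ is not integrable. The second asks, if it does not, for another definition which depends only on $J$ and generalises the Hodge numbers of a complex manifold.

The first part was answered negatively by Holt and Zhang \cite{HZ}, and a good deal is now known in dimension four. Building on \cite{TT,PT}, Holt \cite{Hol} showed that there $h^{1,1}_{\db}$ can only be $b_-$ or $b_-+1$, and determined the bidegrees in which the Bott-Chern numbers $h^{p,q}_{BC}$ can vary with the metric.

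For the second part, the difficulty is to keep finite dimensionality and the Riemann-Roch formula. The index of $\db+\db^*$ has the right value, but the square of this operator does not preserve the degree $q$, so its kernel need not split into individual Hodge numbers (see \cite{Kot}). Cirici and Wilson \cite{CW} constructed a metric-free Dolbeault cohomology, together with a Fr\"olicher spectral sequence. Coelho, Placini and Stelzig \cite{CPS} showed that this cohomology is infinite dimensional on any 6-manifold whose Nijenhuis tensor has maximal rank at a point. The last page of the spectral sequence is finite dimensional, but on a complex threefold it need not agree with Dolbeault cohomology.

In this paper we show that in dimension six non-integrability can itself be the source of finiteness. We call $J$ \textit{definite} if no complex 2-plane in any tangent space is closed under the Nijenhuis tensor. Equivalently, a real function $f$ satisfies $\db f\wedge\db^2f\neq0$ wherever $df\ne0$. Strictly nearly K\"ahler structures, such as the standard one on $S^6$, are definite. The condition is $C^1$-open and forces $c_1=0$. Conversely, every structure with $c_1=0$ is a $C^0$-limit of definite ones, so they exist on every compact spin 6-manifold (Proposition \ref{exist}). Our main result is the following.

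\begin{repthm}{RR}
Let $(X,J)$ be a compact definite almost complex 6-manifold and let $E$ be a complex vector bundle with any pseudoholomorphic structure. Then $\db:\A^{0,1}(E)\to\A^{0,2}(E)$ has finite dimensional kernel and cokernel, and
$$\dim\coker\db-\dim\ker\db=\int_X\ch(E)\Td(X).$$
\end{repthm}

No quotient is taken and no metric is chosen: the whole space $\Z^p$ of $\db$-closed $(p,1)$-forms is finite dimensional. Its dimension $z^p$ bounds $h^{p,1}_{\db}$ and $h^{p,1}_{BC}$ for all metrics at once, and $z^1-z^2=\frac12\chi(X)$. The hypothesis is essentially sharp, since on an open dense set of almost complex structures the cokernel is finite dimensional only if $J$ is definite (Proposition \ref{sharp}).

In Section \ref{hodge sec} we use $\db$ alone to define numbers $\hat h^{p,q}$ on any almost complex 6-manifold, and we prove

\begin{repthm}{hodge}
If $J$ is integrable then the $\hat h^{p,q}$ are the usual Hodge numbers. If $J$ is definite then they are finite and satisfy
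$$\hat h^{p,q}=\hat h^{3-p,3-q},\qquad \sum_q(-1)^q\hat h^{p,q}=\int_X\ch(\Lambda^{p,0})\Td(X).$$
\end{repthm}

Using the identities of Verbitsky \cite{Ver}, we then calculate these numbers in the nearly K\"ahler case.

\begin{repthm}{NK}
On a compact strictly nearly K\"ahler 6-manifold,
$$\hat h^{0,1}=\hat h^{3,1}=0,\qquad \hat h^{1,1}=b_2+1,\qquad \hat h^{2,1}=\tfrac12b_3.$$
In every bidegree $\hat h^{p,q}$ is the maximum of $h^{p,q}_{\db}$ over all almost Hermitian metrics. The number $h^{1,1}_{\db}$ does depend on the metric.
\end{repthm}

In the last section we return to the first part of the problem and show that its answer is, in most cases, generically positive.

\begin{repthm}{generic}
On a compact 6-manifold $X$ the following holds for a residual set of smooth almost complex structures $J$. If $J$ is not definite (for instance if $c_1\neq0$), or if $\chi(X)=0$, then every $h^{p,q}_{\db}$ is independent of the metric, and is zero for $q=1,2$. In the remaining case the same is true with the possible exception of $h^{1,1}_{\db}=h^{2,2}_{\db}$ when $\chi(X)>0$, or $h^{2,1}_{\db}=h^{1,2}_{\db}$ when $\chi(X)<0$. This number is at most $\frac12|\chi(X)|$.
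\end{repthm}

We do not know whether the exceptional number really varies (Question \ref{Q}), and we make no claims in other dimensions.

The description of the Nijenhuis tensor as a sesquilinear form is due to Bryant \cite{Bry}, whose elliptic strictly quasi-integrable structures are the definite ones for which this form is Hermitian up to a phase. The closest precedent for Theorem \ref{RR} is the fact, found in \cite{Bry}, that on those manifolds a curvature form of type $(1,1)$ automatically satisfies the Hermitian-Yang-Mills condition. We too gain an extra equation by differentiating. The new point is that $\db$ and $\db^2$ combine into a Dirac type operator which is equivalent to $\db\oplus\db^3$.

\section{Preliminary results}

Throughout, $X$ is a compact connected 6-manifold without boundary. We write $\Lambda^{p,q}$ for the bundle of $(p,q)$-forms and $\A^{p,q}$ for its smooth sections. The exterior derivative splits into derivations $d=\mu+\partial+\db+\mb$, where $\mb$ has bidegree $(-1,2)$, is linear over functions, and restricts to the Nijenhuis tensor on $\Lambda^{1,0}$. From $d^2=0$ and Stokes' theorem we have
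\begin{equation}\label{basic}
\db^2=-(\partial\mb+\mb\partial),\qquad \int_X\db s\wedge v=\pm\int_Xs\wedge\db v
\end{equation}
for $s\in\A^{p,q}$ and $v\in\A^{3-p,2-q}$. The map $s\mapsto *\bar s$ gives $h^{p,q}_{\db}=h^{3-p,3-q}_{\db}$. A $(p,0)$-form is harmonic exactly when it is $\db$-closed, so $h^{p,0}_{\db}$ and $h^{p,3}_{\db}$ never depend on the metric.

For a complex covector $\zeta$ let $\zeta'$ and $\zeta''$ be its $(1,0)$ and $(0,1)$ parts. We set
$$\nu(\zeta)=-\mb\zeta',\qquad \rho(\zeta)=\zeta''\wedge\nu(\zeta),\qquad Q(\alpha,\beta)=-\bar\beta\wedge\mb\alpha\quad(\alpha,\beta\in\Lambda^{1,0}).$$
Thus $\db^2f=\nu(df)$ for a function $f$, while $Q$ is a sesquilinear form with values in the line bundle $\Lambda^{0,3}$. For real $\xi$ we have $\rho(\xi)=Q(\xi',\xi')$. This vanishes exactly when the complex plane $\ker\xi\cap J\ker\xi$ is closed under the Nijenhuis tensor.

\begin{defn}
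$J$ is definite if $\rho(\xi)\neq0$ for every real covector $\xi\ne0$.
\end{defn}

\begin{lem}\label{theta}
If $J$ is definite then $Q$ is non-degenerate, and there is a nowhere vanishing $\Theta\in\A^{0,3}$ with $\Re(\rho(\xi)/\Theta)>0$ for all real $\xi\neq0$. In particular $c_1=0$.
\end{lem}
\begin{proof}
Non-degeneracy is clear. By the Toeplitz-Hausdorff theorem, the values $Q(\alpha,\alpha)$ on the unit sphere of $\Lambda^{1,0}_x$ form a compact convex set. This set misses $0$, so there is some $\ell\in(\Lambda^{0,3}_x)^*$ whose real part is positive on it. The condition on $\ell$ is open and convex, so a partition of unity gives a global section $\ell$. Take $\Theta$ dual to $\ell$.
\end{proof}

A \textit{pseudoholomorphic structure} on a complex vector bundle $E$ is any operator $\db:\A^{0,0}(E)\to\A^{0,1}(E)$ obeying the Leibniz rule (see \cite{CZ}). It extends to $\A^{0,q}(E)$ as usual, and $E=\Lambda^{p,0}$ recovers $\db$ on $\A^{p,q}$. Applying the Leibniz rule twice gives
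$$\db^2(fs)=\nu(df)\wedge s+f\db^2s.$$
So $\db^2$ has order one and $\db^3$ has order two, and the principal symbols are
\begin{equation}\label{symbols}
\sigma_{\db}(\xi)=i\xi''\wedge,\qquad \sigma_{\db^2}(\xi)=i\nu(\xi)\wedge,\qquad \sigma_{\db^3}(\xi)=-\rho(\xi)\wedge.
\end{equation}

We will also need to vary $J$. The structures near $J$ are the $J_\psi$ whose $(1,0)$-forms are $\alpha+\psi\alpha$, where $\psi:\Lambda^{1,0}\to\Lambda^{0,1}$ is a small bundle map. The algebra automorphism $R$ induced by $1+\psi+\bar\psi$ identifies the $(p,q)$-forms of $J$ with those of $J_\psi$. Let $\db_\psi$ and $\mb_\psi$ be the corresponding components of $R^{-1}dR$, and extend $\psi$ and $\bar\psi$ to derivations of bidegrees $(-1,1)$ and $(1,-1)$. To first order $R^{-1}dR=d+[d,\psi+\bar\psi]$, so
\begin{equation}\label{var}
\db_\psi=\db+[\partial,\psi]+[\mb,\bar\psi]+\dots,\qquad \mb_\psi=\mb+[\db,\psi]+\dots
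\end{equation}
The omitted terms are operators of order at most one with coefficients $O(|\psi|^2+|\psi||\nabla\psi|)$. In particular, if $\psi=f\psi_0$ with $f(x)=0$, then $Q(\alpha,\beta)$ changes at $x$ by exactly
\begin{equation}\label{varQ}
-\bar\beta\wedge\db f\wedge\psi_0\alpha.
\end{equation}
Sums of such terms give every sesquilinear form.

\section{$\db$-closed $(p,1)$-forms}

\begin{thm}\label{RR}
Let $(X,J)$ be a compact definite almost complex 6-manifold and let $E$ be a complex vector bundle with any pseudoholomorphic structure. Then $\db:\A^{0,1}(E)\to\A^{0,2}(E)$ has finite dimensional kernel and cokernel, and
$$\dim\coker\db-\dim\ker\db=\int_X\ch(E)\Td(X).$$
\end{thm}
\begin{proof}
Consider the first order operator
$$\mathcal D:\A^{0,1}(E)\oplus\A^{0,0}(E)\to\A^{0,2}(E)\oplus\A^{0,3}(E),\qquad \mathcal D(s,u)=(\db s+\db^2u,\ \db^2s).$$
It factors as
\begin{equation}\label{factor}
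\mathcal D=\begin{pmatrix}1&0\\ \db&-1\end{pmatrix}\begin{pmatrix}\db&0\\0&\db^3\end{pmatrix}\begin{pmatrix}1&\db\\0&1\end{pmatrix},
\end{equation}
and the outer factors are bijections on smooth sections. The kernel and cokernel of $\mathcal D$ are therefore isomorphic to those of $\db\oplus\db^3$.

Take $\Theta$ from Lemma \ref{theta}, and fix Hermitian metrics on $X$ and $E$. By \eqref{symbols} the symbol of $\db^3:\A^{0,0}(E)\to\A^{0,3}(E)$ is the scalar $-\rho(\xi)$. The straight line from this to $-|\xi|^2\Theta$ consists of elliptic symbols. So $\db^3$ is elliptic and has the index of a Laplacian, which is zero.

To study $\mathcal D$, define $V=V(\xi)\in T^{0,1}$ by $\nu(\xi)=\iota_V\Theta$. Contracting the identity $\Theta\wedge s=0$ with $V$ gives $\nu(\xi)\wedge s=\Theta\,\iota_Vs$ for any $E$-valued $(0,1)$-form $s$. Use $\Theta$ to identify $\Lambda^{0,0}$ with $\Lambda^{0,3}$, in both the source and the target. The symbol of $\mathcal D$ then becomes
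$$i(\xi''\wedge{}+\iota_V):\Lambda^{0,\mathrm{odd}}\otimes E\to\Lambda^{0,\mathrm{even}}\otimes E.$$
We have
\begin{equation}\label{cliff}
(\xi''\wedge{}+\iota_V)^2=\xi''(V)=\rho(\xi)/\Theta,
\end{equation}
so $\mathcal D$ is elliptic. Let $\iota_{V_0}$ be the adjoint of $\xi''\wedge$, so that $\xi''(V_0)=|\xi''|^2$. Deform $V$ linearly to $V_0$, and then through $e^{i\pi t}V_0$ to $-V_0$. Since $\Re\xi''(V)>0$, the symbol stays elliptic throughout. It ends at the symbol of $\db+\db^*$ acting from odd forms to even forms. By the Atiyah-Singer theorem \cite{AS} the index of $\mathcal D$ is $-\int_X\ch(E)\Td(X)$, and the result follows from \eqref{factor}.
\end{proof}

We now take $E=\Lambda^{p,0}$ and write
$$\Z^p=\ker\db|_{\A^{p,1}},\qquad z^p=\dim\Z^p,\qquad n^p_j=\dim\ker\db^j|_{\A^{p,0}}\quad(j=1,2,3).$$
For definite $J$ all of these numbers are finite, by the proof above.

\begin{lem}\label{dual}
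If $J$ is definite then $\db\A^{p,1}$ has codimension $z^{3-p}$ in $\A^{p,2}$, and $\db^j\A^{p,3-j}$ has codimension $n_j^{3-p}$ in $\A^{p,3}$. Moreover $n_3^p=n_3^{3-p}$.
\end{lem}
\begin{proof}
The first image has finite codimension by Theorem \ref{RR}. The others do too, as they contain the image of the elliptic operator $\db^3$. An image of finite codimension under a continuous map of Fr\'echet spaces is closed, so its codimension is the dimension of the space of currents annihilating it. By \eqref{basic} these are the currents $v$ of type $(3-p,1)$ with $\db v=0$, respectively those of type $(3-p,0)$ with $\db^jv=0$. They satisfy $\mathcal D(v,0)=0$, respectively $\db^3v=0$, and so are smooth. The last claim says that $\db^3$ has index zero.
\end{proof}

\begin{cor}\label{bounds}
If $J$ is definite then $z^0=z^3$ and $z^1-z^2=\frac12\chi(X)$. For every almost Hermitian metric, each of $h^{p,1}_{\db}$, $h^{3-p,2}_{\db}$, $h^{p,1}_{BC}$ and $h^{1,p}_{BC}$ is at most $z^p$.
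\end{cor}
\begin{proof}
We have $z^{3-p}-z^p=\int_X\ch(\Lambda^{p,0})\Td(X)$. As $c_1=0$, this equals $0$ for $p=0$ and $-\frac12\int_Xc_3$ for $p=1$. The bounds hold because $\db$-harmonic forms are $\db$-closed, and Bott-Chern harmonic forms are both $\partial$-closed and $\db$-closed \cite{PT}.
\end{proof}

For example, every definite structure on $S^6$ carries a non-zero $\db$-closed $(1,1)$-form. In Section \ref{generic sec} we will need unique continuation for such forms.

\begin{lem}\label{ucp}
If $J$ is definite and $s\in\Z^p$ vanishes on a non-empty open set, then $s=0$.
\end{lem}
\begin{proof}
Let $\delta:\A^{p,2}\to\A^{p,1}$ be a first order operator with symbol $i\iota_{V(\xi)}$. Then $s$ is killed by $\delta\db+\db\,\Theta^{-1}\db^2$, which by \eqref{cliff} has the scalar symbol $-\rho/\Theta$. Locally, then, the components of $s$ satisfy $|Ls|\le C(|s|+|\nabla s|)$ for a scalar elliptic operator $L$ with this symbol. For independent real $\xi,\eta$ the quadratic $\tau\mapsto\rho(\xi+\tau\eta)$ has one root in each of the upper and lower half planes, as one sees by deforming $\rho/\Theta$ linearly to $|\xi|^2$. Calder\'on's uniqueness theorem for simple characteristics \cite{Cal} (see also \cite[\S17.2]{Hor3}) now applies, with its Carleman estimate used on each component.
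\end{proof}

\subsection{Existence of definite structures}

Coelho, Placini and Stelzig \cite{CPS} used convex integration to make $Q$ non-degenerate. The same method makes it definite, although ampleness holds for a different reason.

\begin{prop}\label{exist}
Every almost complex structure on $X$ with $c_1=0$ is a $C^0$-limit of definite ones. In particular, $X$ admits a definite structure if and only if it is spin.
\end{prop}
\begin{proof}
Definiteness is an open condition on the 1-jet of $J$. Such a condition is \textit{ample} if, in each principal subspace of the jet space, every component of the set it defines has the whole subspace as its convex hull. Gromov's theorem \cite[\S2.4]{Gro} states that the section underlying a formal solution of an open ample condition is a $C^0$-limit of genuine solutions.

If $c_1=0$, choose a Hermitian metric and a trivialisation $\Theta$ of $\Lambda^{0,3}$. By \eqref{varQ} the map from 1-jets over $J_x$ to forms $Q$ is an affine surjection. Hence $\langle\cdot,\cdot\rangle\Theta$ lifts to a formal solution.

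It remains to check ampleness. By \eqref{varQ}, a principal subspace belonging to the covector $\xi$ maps affinely onto a set $\mathcal Q$ consisting of all $Q$ with a prescribed value of $Q(\cdot,\xi')$. If $Q(\xi',\xi')=0$ then $\mathcal Q$ contains no definite form and there is nothing to prove. Otherwise trivialise $\Lambda^{0,3}_x$ so that $Q(\xi',\xi')=1$. As in Lemma \ref{theta}, the definite forms in $\mathcal Q$ make up the union of the convex sets
$$C_\theta=\{Q\in\mathcal Q\mid\Re(e^{-i\theta}Q(\alpha,\alpha))>0\text{ for all }\alpha\ne0\},\qquad|\theta|<\tfrac\pi2.$$
Let $H$ be a positive semidefinite Hermitian form with kernel $\mathbb C\xi'$. For any $Q\in\mathcal Q$ and $|\theta'-\theta|<\frac\pi2$, the form $Q+te^{i\theta'}H$ lies in $C_\theta$ when $t$ is large. Taking $\theta'=0$ shows that every $C_\theta$ meets $C_0$, so the union is connected. Also, $Q$ is the average of the three forms with $\theta'=0,\pm\frac{2\pi}3$, which lie in $C_0$ and $C_{\pm\pi/3}$. This proves ampleness.

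Finally, $X$ admits a structure with $c_1=0$ exactly when it is spin \cite[Theorem 9]{Wal}.
\end{proof}

\section{Metric-free Hodge numbers}\label{hodge sec}

The operator $\db$ on $\A^{p,*}$ is always nilpotent, and its Jordan blocks of even length contribute nothing to an Euler characteristic. When $\db^2=0$ the remaining blocks have length one and are counted by the Dolbeault groups. In general there may also be blocks of length three, and we count these as well. Discarding the even blocks of an odd operator is a familiar device in the theory of supergroups \cite{ES}.

\begin{defn}
On any almost complex 6-manifold, let $\hat h^{p,q}$ be the dimension of
$$\hat H^{p,q}=\frac{\ker\db}{\ker\db\cap\im\db}\oplus
\begin{cases}\ker\db^3/\ker\db^2&q=0,\\0&q=1,2,\\ \im\db^2/\im\db^3&q=3,\end{cases}$$
where all kernels and images are taken inside $\A^{p,q}$.
\end{defn}

\begin{thm}\label{hodge}
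If $J$ is integrable then the $\hat h^{p,q}$ are the usual Hodge numbers. If $J$ is definite then they are finite and satisfy
$$\hat h^{p,q}=\hat h^{3-p,3-q},\qquad \sum_q(-1)^q\hat h^{p,q}=\int_X\ch(\Lambda^{p,0})\Td(X).$$
\end{thm}
\begin{proof}
If $\db^2=0$, the first summand is Dolbeault cohomology and the second is zero.

Let $J$ be definite. The operator $\db$ identifies $\ker\db^2/\ker\db$ in degree $q=0$ with $\ker\db\cap\im\db$ in degree $q=1$. Hence
\begin{equation}\label{low}
\hat h^{p,0}=n_3^p-(n_2^p-n_1^p),\qquad\hat h^{p,1}=z^p-(n_2^p-n_1^p).
\end{equation}
There is also an exact sequence
$$0\to\hat H^{p,2}\to\A^{p,2}/\db\A^{p,1}\xrightarrow{\ \db\ }\db\A^{p,2}/\db^2\A^{p,1}\to0.$$
Writing $r=3-p$, Lemma \ref{dual} then gives
$$\hat h^{p,2}=z^{r}-(n_2^{r}-n_1^{r}),\qquad\hat h^{p,3}=n_3^{r}-(n_2^{r}-n_1^{r}).$$
Comparison with \eqref{low} proves finiteness and duality. The alternating sum is $(n_3^p-n_3^r)+(z^r-z^p)$. The first bracket is zero by Lemma \ref{dual}, and the second is given by Theorem \ref{RR}.
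\end{proof}

\subsection{Calculating $\hat h^{p,q}$ on nearly K\"ahler manifolds}

An almost Hermitian 6-manifold is \textit{strictly nearly K\"ahler} if, after rescaling, its fundamental form $\omega$ belongs to an $SU(3)$-structure $(\omega,\Omega)$ with $d\omega=3\Re\Omega$ and $d\Im\Omega=-2\omega^2$. Then $Q$ is a non-zero multiple of $\langle\cdot,\cdot\rangle\bar\Omega$, so $J$ is definite. Let $\Lambda_\omega$ be the adjoint of $\omega\wedge$. We use the following results of Verbitsky \cite{Ver}.
\begin{itemize}
\item[(a)] Up to non-zero constant factors, $[\Lambda_\omega,\partial]=\db^*$ and $[\Lambda_\omega,\bar\Omega\wedge]=\mb$, and similarly for the conjugate operators.
\item[(b)] On $\A^{p,q}$ we have $\Delta_\partial-\Delta_{\db}=c(3-p-q)(p-q)$ for a constant $c>0$.
\item[(c)] The spaces of $d$-harmonic forms satisfy $\mathcal H_d^2=\mathcal H_d^{1,1}$ and $\mathcal H^3_d=\mathcal H_d^{2,1}\oplus\mathcal H_d^{1,2}$.
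\end{itemize}

\begin{thm}\label{NK}
On a compact strictly nearly K\"ahler 6-manifold,
$$\hat h^{0,1}=\hat h^{3,1}=0,\qquad \hat h^{1,1}=b_2+1,\qquad \hat h^{2,1}=\tfrac12b_3.$$
In every bidegree $\hat h^{p,q}$ is the maximum of $h^{p,q}_{\db}$ over all almost Hermitian metrics. The number $h^{1,1}_{\db}$ does depend on the metric.
\end{thm}
\begin{proof}
Since $\partial\bar\Omega=0$, combining (a) with \eqref{basic} shows that $\db^2$ is a non-zero multiple of the anticommutator of $\db^*$ and $\bar\Omega\wedge$. On $(p,1)$-forms this reads $\db^2s=c'\,\bar\Omega\wedge\db^*s$. So every element of $\Z^p$ is harmonic for the nearly K\"ahler metric. Taking $s=\db u$, we also see that $\db^3u=0$ implies $\db u=0$, that is, $n_1^p=n_2^p=n_3^p$. By \eqref{low} we get $\hat h^{p,0}=h^{p,0}_{\db}$ and $\hat h^{p,1}=z^p=h^{p,1}_{\db}$ for this metric. Corollary \ref{bounds} and duality give the claim about the maximum.

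For $p=0,3$, (b) says that $\Delta_{\db}=\Delta_\partial+2c$ on $\A^{p,1}$, so $\Z^p=0$. For $p=1,2$ the two Laplacians agree, so any $s\in\Z^p$ is killed by $\partial$, $\db$ and their adjoints. By (a), $\Lambda_\omega s$ is then killed by $\partial$ and $\db$. If $p=1$ it is constant, and subtracting a multiple of $\omega\in\Z^1$ makes $s$ primitive. If $p=2$ its conjugate lies in $\Z^0=0$, so $s$ is already primitive.

For primitive $s$, (a) and $\Omega\wedge s=\bar\Omega\wedge s=0$ give $\mu s=\mb s=0$, so $ds=0$. The form $*s$ is a multiple of $\omega\wedge s$ or of $s$, and is therefore closed too. Hence $\Z^1=\mathbb C\omega\oplus\mathcal H_d^{1,1}$ and $\Z^2=\mathcal H_d^{2,1}$, and (c) gives their dimensions.

Finally, $\omega$ is harmonic for the metric $e^f\omega$ only if $\partial(e^f\omega^2)=0$, which forces $f$ to be constant. For non-constant $f$ we therefore have $h^{1,1}_{\db}\le b_2$.
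\end{proof}

\section{Generic almost complex structures}\label{generic sec}

Let $\J$ be the space of smooth almost complex structures on $X$ with the $C^\infty$ topology. It is a second countable Baire space. Let $\J_{\rm def}$ be the open subset of definite structures.

\subsection{The definite case}

Here we show that generically the $z^p$ are as small as Corollary \ref{bounds} allows.

\begin{prop}\label{gen def}
On an open dense subset of $\J_{\rm def}$ we have
$$z^0=z^3=0,\qquad z^1=\max(\tfrac12\chi(X),0),\qquad z^2=\max(-\tfrac12\chi(X),0).$$
\end{prop}
\begin{proof}
The first order operator $P=(\db,\db^2)$ on $\A^{p,1}$ has injective symbol, so $\Z^p$ is the kernel of the elliptic operator $P^*P$. Hence $z^p$ is upper semicontinuous in $J$, and all four numbers are locally constant on an open dense set. Let $J$ lie in this set. By Corollary \ref{bounds} it is enough to rule out the existence of non-zero $s\in\Z^p$ and $v\in\Z^{3-p}$ with $p=0$ or $1$. Suppose they exist. By Lemma \ref{ucp} there is a point $x$ at which neither vanishes.

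\textit{The first variation.} For any $\psi$, the kernels of $\db_{t\psi}$ have constant dimension for small $t$, and so they vary smoothly \cite{KS}. Extend $s$ and $v$ to families $s_t$ and $v_t$ in these kernels. Differentiating with the help of \eqref{var} gives
$$\db\dot s=-f,\qquad f=[\partial,\psi]s+[\mb,\bar\psi]s,$$
so $\int_Xf\wedge v=0$. Replacing $\psi$ by $i\psi$ separates the two terms of $f$. The second involves no derivatives of $\psi$, so $[\mb,\bar\psi]s\wedge v=0$ pointwise. Take $\bar\psi=\alpha\wedge\iota_w$ with $\alpha\in\Lambda^{1,0}$ and $w\in T^{0,1}$.

If $p=0$ we get $s(w)\,\mb\alpha\wedge v=0$. This is impossible at $x$, because $\mb:\Lambda^{1,0}\to\Lambda^{0,2}$ is onto.

If $p=1$ then $\bar\psi s\wedge v$ and $\mb s\wedge v$ vanish for reasons of bidegree. Applying the derivations $\mb$ and $\bar\psi$ to them turns our identity into $\bar\psi s\wedge\mb v=\mb s\wedge\bar\psi v$. As $\alpha$ is arbitrary,
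\begin{equation}\label{alg}
\iota_ws\wedge\mb v+\mb s\wedge\iota_wv=0\qquad\text{for all }w\in T^{0,1}.
\end{equation}

\textit{The second variation.} Identity \eqref{alg} holds for all pairs in $\Z^1\times\Z^2$ and for all structures near $J$. Differentiating it along $(s_t,v_t)$ gives
\begin{equation}\label{alg2}
\iota_w\dot s\wedge\mb v+\mb s\wedge\iota_w\dot v+\iota_ws\wedge B_v+B_s\wedge\iota_wv=0,
\end{equation}
where $B_s=\mb\dot s+[\db,\psi]s$ and $B_v$ is defined in the same way. By \eqref{alg}, we may add elements of $\Z^1$ and $\Z^2$ to $\dot s$ and $\dot v$. We can therefore take $\dot s=-G(f,\db f)$, where $G$ is a pseudodifferential operator of order $-1$ such that $GP$ is the orthogonal projection onto $(\Z^1)^\perp$. We treat $\dot v$ likewise. The part of \eqref{alg2} which is complex linear in $\psi$ then says that a pseudodifferential operator of order one vanishes. We compute its principal symbol at a real covector $\xi\neq0$ at $x$.

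For $a=s$ or $v$, define $\gamma_a$ by $\rho(\xi)\wedge\gamma_a=i\xi''\wedge\psi a$. The right hand side is the symbol of $\psi\mapsto[\db,\psi]a$. Note that $\gamma_s$ is a scalar and $\gamma_v$ is a $(1,0)$-form. By \eqref{symbols},
$$\sigma_P(\xi)(\xi'\wedge\xi''\wedge\gamma_a)=(0,\ \xi''\wedge\xi'\wedge\psi a),$$
which is the second order symbol of $\psi\mapsto P\dot a$. So $\psi\mapsto\dot a$ has symbol $\xi'\wedge\xi''\wedge\gamma_a$. Since $\mb\xi'\wedge\xi''=-\rho(\xi)$, the symbol of $\psi\mapsto B_a$ is $\xi'\wedge\xi''\wedge\mb\gamma_a$, which is zero for $a=s$. If $\xi''(w)=0$, the first two terms of \eqref{alg2} also have zero symbol, and we are left with
\begin{equation}\label{alg3}
(\iota_ws\wedge\xi')\wedge Q(\gamma_v,\xi')=0.
\end{equation}

Fix $w$ with $\iota_ws\neq0$ and $\iota_wv\ne0$. The forms $\xi'$ with $\xi''(w)=0$ fill a complex plane $\Pi'\subset\Lambda_x^{1,0}$. For each such $\xi\ne0$ we can write $\iota_w\Theta=\xi''\wedge\beta$. The choice $\psi=\beta\wedge\iota_u$ with $u\in T^{1,0}$ makes $\gamma_v$ a non-zero multiple of $\iota_u\iota_wv$, and as $u$ varies these forms fill a plane $\Pi$. By \eqref{alg3}, every $\xi'\in\Pi'$ is either proportional to $\iota_ws$ or satisfies $Q(\Pi,\xi')=0$. As $Q$ is non-degenerate, each alternative describes a line. A plane is not contained in two lines, so we have a contradiction.
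\end{proof}

\subsection{The non-definite case}

When $\rho$ has real zeros, $\db$ generically behaves like Lewy's operator. We use H\"ormander's approximate solutions \cite[Chapter VI]{Hor1}, followed by a category argument in the spirit of Nirenberg \cite{Nir} and Jacobowitz-Treves \cite{JT}.

Trivialising $\Lambda^{0,3}$ locally, we regard $\rho$ as a function on $T^*X$. In local coordinates $y$ we write $\{a,b\}=\partial_\xi a\cdot\partial_yb-\partial_ya\cdot\partial_\xi b$.

\begin{defn}
A real covector $\xi\in T_x^*X$ is admissible if $\rho(\xi)=0$, $\{\Re\rho,\Im\rho\}(\xi)<0$, the map $\rho:T_x^*X\to\mathbb C$ is a submersion at $\xi$, and $Q$ is non-degenerate at $x$. We write $\J_{\rm adm}$ for the set of structures which have an admissible covector.
\end{defn}

This does not depend on the trivialisation, and positive multiples of an admissible covector are admissible. By the implicit function theorem, for each $J_0\in\J_{\rm adm}$ there are a neighbourhood $\mathcal O\subset\J$ and a ball $B\subset X$ such that every $J\in\mathcal O$ has a real 4-dimensional family of admissible covectors at every point of $B$. In particular $\J_{\rm adm}$ is open.

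\begin{lem}\label{dense}
$\J_{\rm def}\cup\J_{\rm adm}$ is dense in $\J$.
\end{lem}
\begin{proof}
Suppose $\rho(\xi)=0$ for some non-zero $\xi\in T^*_xX$. Non-degeneracy and the submersion condition hold on a dense subset of the forms $Q$ with $Q(\xi',\xi')=0$. By \eqref{varQ} we can therefore arrange both with a small perturbation of $J$.

Next take coordinates $y$ centred at $x$ and perturb by $\psi=f\psi_0$. Here $f$ is a small complex quadratic form in $y$, and $\psi_0$ is supported near $x$ with $\xi''\wedge\psi_0\xi'\neq0$ at $x$. By \eqref{var} this changes $\rho(y,\xi)$ by $Wf+O(|y|^2)$, where $W\neq0$ is a constant complex vector field. So we can adjust $\partial_y\rho$ freely at $(x,\xi)$ without changing $\rho$ on $T^*_xX$, and hence make the bracket non-zero. The bracket is odd in $\xi$, so one of $\pm\xi$ is then admissible.
\end{proof}

\begin{lem}\label{wkb}
Let $\xi\in T^*_xX$ be admissible, let $y$ be coordinates centred at $x$, and let $e\in\Lambda_x^{r,0}$ and $m\in\mathbb N$. Near $x$ there is a smooth function $\phi=\xi\cdot y+O(|y|^2)$ with $\Im\phi\geq c|y|^2$, $c>0$, and there are forms $a_j\in\A^{r,1}$ supported near $x$ with $a_0(x)=\xi''\wedge e$, such that
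$$v_\lambda=e^{i\lambda\phi}\sum_{j=0}^m\lambda^{-j}a_j\qquad\text{satisfies}\qquad\|\db v_\lambda\|_{C^0}=O(\lambda^{-m})\quad\text{as }\lambda\to\infty.$$
\end{lem}
\begin{proof}
By \cite[Lemma 6.1.3]{Hor1}, the bracket condition provides such a $\phi$ for which $\rho(d\phi)$ vanishes at $x$ to any prescribed order. The equations below are understood modulo terms vanishing to high order at $x$. Only finitely many orders are lost at each step.

Put $\eta=\db\phi$. Then $\eta(x)\neq0$ and $\eta\wedge\db\eta=\rho(d\phi)=0$, so $\db\eta=\eta\wedge\kappa$ for some $(0,1)$-form $\kappa$. With $a_{-1}=0$, we want to solve
\begin{equation}\label{rec}
i\eta\wedge a_j+\db a_{j-1}=0.
\end{equation}
For an $(r,0)$-form $u$ put $Su=i(\kappa\wedge u-\db u)$ and $Tu=\eta\wedge\db Su$. Then $i\eta\wedge Su+\db(\eta\wedge u)=0$. For a function $g$ we find
$$T(gu)-gTu=-i\big(\db g\wedge\nu(d\phi)+\db\phi\wedge\nu(dg)\big)\wedge u.$$
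The bracket is the fibre derivative of $\rho$ at $d\phi$, applied to $dg$. So the principal part of $T$ is a scalar vector field which is non-zero at $x$. Any equation $Tu=F$ can therefore be solved in Taylor series, with $u(x)$ prescribed.

Start with $a_0=\eta\wedge u$ and $a_1=Su$, where $Tu=0$ and $u(x)=e$. Now suppose that $k\geq1$, that \eqref{rec} holds for $j\le k$, and that $\eta\wedge\db a_k=0$. The last condition allows us to choose $a_{k+1}$ solving \eqref{rec}. Adding $(\eta\wedge u,Su)$ to $(a_k,a_{k+1})$ preserves all these equations, and taking $Tu=-\eta\wedge\db a_{k+1}$ completes the induction.

Finally, cut off the $a_j$ near $x$. The errors are acceptable because $|y|^{2k}e^{-c\lambda|y|^2}=O(\lambda^{-k})$.
\end{proof}

The substitution $y=\lambda^{-1/2}\tilde y$ shows that $\|v_\lambda\|_{L^1}=O(\lambda^{-3})$. Combined with dominated convergence and the Riemann-Lebesgue lemma, it also shows that for real $\zeta$
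\begin{equation}\label{gauss}
\lambda^3\int e^{i\lambda(\phi-\zeta\cdot y)}h\,dy=\begin{cases}c_0h(0)+o(1)&\zeta=\xi,\\ o(1)&\zeta\ne\xi.\end{cases}
\end{equation}
Here $c_0\neq0$ is a Gaussian integral, and the convergence is uniform for $h$ in a bounded set of Lipschitz functions supported near $x$.

\begin{prop}\label{sharp}
For $J$ in the open dense set $\J_{\rm def}\cup\J_{\rm adm}$ and any $p$, the operator $\db:\A^{p,1}\to\A^{p,2}$ has finite dimensional cokernel if and only if $J$ is definite.
\end{prop}
\begin{proof}
One direction is Theorem \ref{RR}. Suppose that $J\in\J_{\rm adm}$ and that finitely many forms $f_j$ span the cokernel. By the open mapping theorem there are $C$ and $k$ such that every $f\in\A^{p,2}$ can be written as $\db s+\sum c_jf_j$ with $\|s\|_{C^0}+\sum|c_j|\le C\|f\|_{C^k}$.

Take $v_\lambda$ from Lemma \ref{wkb} with $r=3-p$, $e\neq0$ and $m=k+4$. As $d\phi\ne0$, integration by parts shows that $\int f_j\wedge v_\lambda$ decays faster than any power of $\lambda$. Hence $|\int f\wedge v_\lambda|\le C'\lambda^{-k-4}\|f\|_{C^k}$ for all $f$. Now take $f=e^{-i\lambda\xi\cdot y}f_0$, where $f_0$ is supported near $x$ and $f_0\wedge a_0\ne0$ at $x$. The bound is then $O(\lambda^{-4})$, which contradicts \eqref{gauss}.
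\end{proof}

\begin{prop}\label{gen adm}
For $J$ in a residual subset of $\J_{\rm adm}$, we have $h^{p,1}_{\db}=0$ for all $p$ and all almost Hermitian metrics.
\end{prop}
\begin{proof}
By second countability we may work in one of the neighbourhoods $\mathcal O$ described above, with its ball $B$. Measure norms with a fixed Riemannian metric. For $x\in B$, $k\in\mathbb N$ and $0\le p\le3$, let $\mathcal F$ be the set of $J\in\mathcal O$ for which there is a $(p,1)$-form $s$ with
$$\db s=0,\qquad|s(x)|=1,\qquad\|s\|_{C^{1,1}}\le k.$$
By Arzel\`a-Ascoli, $\mathcal F$ is closed in $\mathcal O$. We will show that it has empty interior. Granting this, let $k$ and $p$ vary and let $x$ run over a countable dense subset of $B$. For a residual set of $J$, every $\db$-closed $(p,1)$-form then vanishes on $B$. If such a form is harmonic for some metric, it vanishes everywhere by Aronszajn's unique continuation theorem \cite{Aro}.

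Fix $J\in\mathcal O$. Given an admissible $\xi$ at $x$, a map $\psi_0:\Lambda_x^{1,0}\to\Lambda_x^{0,1}$ and $e\in\Lambda_x^{3-p,0}$, define a linear functional on $\Lambda_x^{p,1}$ by
$$\ell(s)=\begin{cases}\xi'\wedge\psi_0s\wedge\xi''\wedge e&p\geq1,\\ \mb\bar\psi_0s\wedge\xi''\wedge e&p=0.\end{cases}$$
We claim that $s=0$ if all these functionals vanish on $s$. For $p=0$ this follows from the non-degeneracy of $Q$. For $p\geq1$, varying $\psi_0$ and $e$ gives $\xi'\wedge\iota_u\iota_ws=0$ for all $u\in T^{1,0}$ and all $w\in T^{0,1}$ with $\xi''(w)=0$. Contracting with $u$ shows that $\iota_u\iota_ws=0$ whenever $\xi'(u)\ne0$, so $\iota_ws=0$. There are two admissible covectors with independent $(0,1)$ parts, so the vectors $w$ arising in this way span $T^{0,1}$. This proves the claim.

Choose finitely many triples $(\xi_j,\psi_j,e_j)$ whose functionals $\ell_j$ have only $0$ as a common zero. After rescaling we may assume that $\xi_j\neq\pm\xi_l$ for $j\ne l$. Extend the $\psi_j$ to sections supported near $x$, fix $M\geq5$, and put
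$$\psi=\lambda^{-M}\sum_le^{\mp i\lambda\xi_l\cdot y}\psi_l,$$
with the upper sign if $p\geq1$ and the lower sign if $p=0$. Then $\psi\to0$ in $C^{M-1}$. As $M$ is arbitrary, it is enough to show that $J_\psi\notin\mathcal F$ for large $\lambda$.

Suppose not. Along a sequence $\lambda\to\infty$ we obtain forms $s$, bounded in $C^{1,1}$, with $\db_\psi s=0$ and $|s(x)|\to1$. Let $v_\lambda$ be given by Lemma \ref{wkb} for $(\xi_j,e_j)$ and $m=2M$. Pairing $\db_\psi s=0$ with $v_\lambda$, and using \eqref{basic} and \eqref{var}, we get
\begin{equation}\label{pair}
\int_X\big([\partial,\psi]s+[\mb,\bar\psi]s\big)\wedge v_\lambda=O(\lambda^{1-2M}).
\end{equation}

If $p\geq1$, the bracket equals $-i\lambda^{1-M}\sum_le^{-i\lambda\xi_l\cdot y}\xi_l'\wedge\psi_ls+O(\lambda^{-M})$. By \eqref{gauss} the left hand side of \eqref{pair} is $\lambda^{-M-2}(c_j\ell_j(s(x))+o(1))$ with $c_j\neq0$.

If $p=0$, the bracket equals $-\psi\partial s+\mb\bar\psi s$. The only term with $\zeta=\xi_j$ in \eqref{gauss} is the one containing $\bar\psi_j$, so the left hand side is $\lambda^{-M-3}(c_j\ell_j(s(x))+o(1))$.

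In both cases $\ell_j(s(x))\to0$ for every $j$, which contradicts $|s(x)|\to1$.
\end{proof}

Combining the two cases gives our final result.

\begin{thm}\label{generic}
On a compact 6-manifold $X$ the following holds for a residual set of smooth almost complex structures $J$. If $J$ is not definite (for instance if $c_1\neq0$), or if $\chi(X)=0$, then every $h^{p,q}_{\db}$ is independent of the metric, and is zero for $q=1,2$. In the remaining case the same is true with the possible exception of $h^{1,1}_{\db}=h^{2,2}_{\db}$ when $\chi(X)>0$, or $h^{2,1}_{\db}=h^{1,2}_{\db}$ when $\chi(X)<0$. This number is at most $\frac12|\chi(X)|$.
\end{thm}
\begin{proof}
By Lemma \ref{dense}, the union of the sets in Propositions \ref{gen def} and \ref{gen adm} is residual. These propositions and Corollary \ref{bounds} give the claims for $q=1$, and duality gives them for $q=2$. The numbers with $q=0,3$ never depend on the metric.
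\end{proof}

By Propositions \ref{exist} and \ref{gen def}, every compact spin 6-manifold with $\chi(X)=0$ even carries a non-empty open set of non-integrable structures whose numbers $h^{p,q}_{\db}$ are all independent of the metric. Examples include $T^6$ and $S^3\times S^3$. When $\chi(X)\neq0$, Theorem \ref{RR} forces $\db$-closed forms to exist, and it remains to decide whether they can be made harmonic.

\begin{q}\label{Q}
Let $J$ be a generic definite structure on a compact 6-manifold with $\chi(X)\ne0$. Is there an almost Hermitian metric for which some non-zero element of $\Z^1$ or $\Z^2$ is $\db$-harmonic?
\end{q}

\begin{thebibliography}{99}
\bibitem{Aro} N. Aronszajn, \textit{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).
\bibitem{AS} M. F. Atiyah, I. M. Singer, \textit{The index of elliptic operators III}, Ann. of Math. 87 (1968).
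\bibitem{Bry} R. L. Bryant, \textit{On the geometry of almost complex 6-manifolds}, Asian J. Math. 10 (2006).
\bibitem{Cal} A. P. Calder\'on, \textit{Uniqueness in the Cauchy problem for partial differential equations}, Amer. J. Math. 80 (1958).
\bibitem{CZ} H. Chen, W. Zhang, \textit{Kodaira dimensions of almost complex manifolds I}, arXiv:1808.00885.
\bibitem{CW} J. Cirici, S. O. Wilson, \textit{Dolbeault cohomology for almost complex manifolds}, arXiv:1809.01416.
\bibitem{CPS} R. Coelho, G. Placini, J. Stelzig, \textit{Maximally non-integrable almost complex structures: an $h$-principle and cohomological properties}, arXiv:2105.12113.
\bibitem{ES} I. Entova-Aizenbud, V. Serganova, \textit{Jacobson-Morozov lemma for algebraic supergroups}, Adv. Math. 398 (2022).
\bibitem{Gro} M. Gromov, \textit{Partial Differential Relations}, Springer, 1986.
\bibitem{Hir} F. Hirzebruch, \textit{Some problems on differentiable and complex manifolds}, Ann. of Math. 60 (1954).
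\bibitem{Hol} T. Holt, \textit{Bott-Chern and $\db$ harmonic forms on almost Hermitian 4-manifolds}, arXiv:2111.00518.
\bibitem{HZ} T. Holt, W. Zhang, \textit{Harmonic forms on the Kodaira-Thurston manifold}, Adv. Math. 400 (2022).
\bibitem{Hor1} L. H\"ormander, \textit{Linear Partial Differential Operators}, Springer, 1963.
\bibitem{Hor3} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{JT} H. Jacobowitz, F. Treves, \textit{Nowhere solvable homogeneous partial differential equations}, Bull. Amer. Math. Soc. 8 (1983).
\bibitem{KS} K. Kodaira, D. C. Spencer, \textit{On deformations of complex analytic structures III}, Ann. of Math. 71 (1960).
\bibitem{Kot} D. Kotschick, \textit{Updates on Hirzebruch's 1954 problem list}, arXiv:1305.4623.
\bibitem{Nir} L. Nirenberg, \textit{On a question of Hans Lewy}, Russian Math. Surveys 29 (1974).
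\bibitem{PT} R. Piovani, A. Tomassini, \textit{Bott-Chern Laplacian on almost Hermitian manifolds}, Math. Z. 301 (2022).
\bibitem{TT} N. Tardini, A. Tomassini, \textit{$\db$-Harmonic forms on 4-dimensional almost-Hermitian manifolds}, arXiv:2104.10594.
\bibitem{Ver} M. Verbitsky, \textit{Hodge theory on nearly K\"ahler manifolds}, Geom. Topol. 15 (2011), arXiv:math/0510618.
\bibitem{Wal} C. T. C. Wall, \textit{Classification problems in differential topology V: On certain 6-manifolds}, Invent. Math. 1 (1966).
\end{thebibliography}

\end{document}
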